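\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,hyperref}

\let\g=\mathfrak
\newcommand{\0}{{\boldsymbol{0}}}
\newcommand{\ii}{{\boldsymbol{i}}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Ber}{\operatorname{Ber}}
\newcommand{\EC}{{\mathcal E}}
\newcommand{\LC}{{\mathcal L}}
\newcommand{\dg}{d_{\g g}}
\newcommand{\e}{\varepsilon}
\newcommand{\de}{\partial}
\newcommand{\br}[1]{\langle #1\rangle}

\newtheorem{theo}{Theorem}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemme}{Lemma}[section]

\title[Localization Formula in Supergeometry]{A Short Proof of the
Localization Formula in Supergeometry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{58A50, 58C50, 55N91}

\begin{document}

\begin{abstract}
Lavaud extended the localization formula of Berline and Vergne to actions of
Lie supergroups, by constructing a Thom form with generalized coefficients. We
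derive the formula from one estimate, proved by integration by parts, and one
Gaussian integral. The inverse of the Euler class appears as the inverse
Berezinian of an equivariant curvature, and Lavaud's two sign conditions are
not needed.

We assume, as his argument does tacitly, that the invariant weak Euclidean
structure of the supermanifold is nondegenerate in the normal directions. A
counterexample shows that the formula is false without this assumption.
\end{abstract}

\maketitle

This article gives a short proof of P. Lavaud's extension to supermanifolds
(\cite[Theorem 9.2]{Lav04a}) of the localization formula of \cite{BV83}.

Let a Lie supergroup $G=(G_\0,\g g)$ act on a globally oriented supermanifold
$M$, preserving a weak Euclidean structure $Q$. Let $X\in\g g_\0$ generate a
relatively compact subgroup of $G_\0$. We write $j:M(X)\hookrightarrow M$ for
its supermanifold of zeroes, $N$ for the normal bundle, and $(k,l)$ for the rank
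of $N$. The formula states that, if $\alpha$ is a closed integrable equivariant
form and $Z$ is close to $X$ in the centralizer $\g g(X)$, then
\begin{equation}\label{eq:main}
\int_M\alpha(Z)=(2\pi)^{\frac{k+l}2}\int_{M(X)}
\frac{j^*\alpha(Z)}{\EC_{\g g}(Z)} .
\end{equation}
Here the Euler form $\EC_{\g g}$ is the restriction to $M(X)$ of a Thom form of
$N$. When the rank varies, one sums over the components of $M(X)$.

\bigskip

Lavaud asks for an invariant Euclidean structure $Q'$ on $N$ and a compatible
invariant superconnection $\mathbb A$, with a sign condition $(*)$ on the
curvature and a sign condition $(**)$ on the moment. From these he builds a
Thom form in the manner of \cite{MQ86}, using Fourier analysis on $\g g$ and on
the fibres (see also \cite{Lav04b}). He then proves a substitute for the Thom
isomorphism, deduces the formula for vector bundles, and reduces the general
case to that one.

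We compute the left hand side of (\ref{eq:main}) directly, in charts. We find
\begin{equation}\label{eq:explicit}
\int_M\alpha(Z)=(2\pi)^{\frac{k+l}2}\int_{M(X)}\kappa(Z)\,j^*\alpha(Z),
\qquad \kappa=\Ber^-(-\ii F^+_{\g g}),
\end{equation}
where $F^+_{\g g}$ is an equivariant curvature of $N$, regarded as a complex
bundle by means of $X$. The estimate which gives (\ref{eq:explicit}) also shows
that $\kappa$ represents the inverse of the class of $\EC_{\g g}$, for every
Thom form. So no Thom form has to be constructed, and $Q'$, $\mathbb A$, $(*)$
and $(**)$ play no part. The proof uses no result of \cite{Lav04a}.

\bigskip

The statement in \cite{Lav04a} needs two qualifications. The first is the
condition
\begin{equation*}
(H)\qquad\text{the form induced by $Q$ on $N$ is nondegenerate.}
\end{equation*}
It is used in \cite[\S 9.1.1]{Lav04a}, where $Q(v,\LC(X)w)$ is taken to be a
symplectic form on $N$, and it holds if $Q'$ is induced by $Q$. But the printed
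theorem does not relate $Q'$ to $Q$, and \emph{read literally it is false}: we
give a counterexample in section \ref{sec:counter}. We therefore assume $(H)$.

The second concerns growth. If $M(X)$ has odd coordinates $\xi$, the right hand
side of (\ref{eq:main}) is an integral over the unbounded variables $d\xi$, and
it need not exist for an arbitrary representative of the Euler class. With
$1/\EC_{\g g}$ read as the inverse class, represented by $\kappa$, we prove
(\ref{eq:main}) without any growth condition. With the pointwise quotient, we
prove it whenever that quotient is integrable and the Thom form has polynomial
growth in $d\xi$. We make no claim about the pointwise quotient for other Thom
forms.

\bigskip

Deforming the integrand by an exponential and rescaling the normal directions
is J.-M. Bismut's method (\cite{Bis86}, \cite[\S 7.2]{BGV92}), which Lavaud also
uses for his last step. On a supermanifold the limiting integral does not
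converge absolutely. We handle it by the usual integration by parts for
oscillatory integrals (cf. \cite[\S 7.8]{Hor83}). For ordinary manifolds,
P.-E. Paradan inverts the Euler class by a fibre integral of a similar kind
(\cite{Par99}).

A. Schwarz and O. Zaboronsky (\cite{SZ97}) localize compactly supported
densities which are invariant under an odd vector field whose square comes from
a torus. V. Zakharevich (\cite{Zak17}) gives their formula for non-isolated
zeroes, through a Morse--Bott lemma and stationary phase. V. Serganova and
D. Vaintrob (\cite{SV22}) prove it on CS manifolds for isolated zeroes, through
distributions. These theorems do not contain (\ref{eq:main}), in which $Z$ need
not lie in the Lie algebra of a torus and may have odd components.

\bigskip

Section 1 recalls the definitions. The proof occupies sections 2, 3 and 4.1,
and its main step is Lemma \ref{lem:limit}.

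\tableofcontents

\section{Prerequisites}

We keep the conventions of \cite{Lav04a}. In particular $\ii^2=-1$, $M_\0$ is
the manifold underlying $M$, and $f_\R$ is the body of a function $f$, obtained
by setting the odd variables to zero. An estimate on $f$ is an estimate on all
the coefficients of its expansion in the odd variables. We put
$\br s=(1+|s|^2)^{1/2}$.

\subsection{Forms and integration}
A (pseudodifferential) \emph{form} on $M$ is a complex function on
$\widehat M=\Pi TM$. In coordinates $x=(x^i)$, even or odd, it is a smooth
function of the $x^i$ and of the $dx^i$, which have the opposite parities. It is
\emph{integrable} if it has compact support in $M_\0$ and all its derivatives
decrease rapidly in the even differentials. It is \emph{tempered} if each of its
derivatives grows at most polynomially in the even differentials, locally
uniformly in the other variables.

A \emph{global orientation} of $M$ is an orientation of $(\widehat M)_\0$. The
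Berezin integral in the variables $(x,dx)$ is the same in all globally oriented
charts (\cite{BL77,Vor91}), and this defines $\int_M$. The sign convention for a
pair of odd variables is $\int\zeta^1\zeta^2=-1$.

A \emph{weak Euclidean structure} is an even symmetric bilinear form which is
positive definite on the even part of each fibre. It is \emph{Euclidean} if it is
also nondegenerate.

\subsection{Equivariant forms}
Let $Z$ be the generic point of $\g g$; we treat its coordinates as further
variables. If $Z_M=\sum Z^i_M\,\de/\de x^i$ is the corresponding vector field,
we put
\[
\iota(Z)=\sum Z^i_M\frac{\de}{\de\, dx^i},\qquad \dg=d-\ii\iota(Z),
\qquad\text{so that}\quad \dg^2=-\ii\LC(Z).
\]
An \emph{equivariant form} over an invariant open set $O\subset\g g_\0$ is a
$G$-invariant function on $\g g(O)\times\widehat M$. It is \emph{closed} if $\dg$
kills it. For an integrable form depending on $Z$, the support is to lie in a
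fixed compact set and the estimates are to be locally uniform in $Z$.

In a chart, $\dg\gamma$ is a sum of partial derivatives. So, by a partition of
unity, every integrable $\gamma$ satisfies
\begin{equation}\label{eq:stokes}
\int_M\dg\gamma=0 .
\end{equation}

\subsection{Thom and Euler forms}\label{sec:thom}
Let $\pi:N\to Y$ be a globally oriented equivariant supervector bundle of rank
$(k,l)$, with $k$ and $l$ even, and let $j$ be its zero section. Let $x$ be
coordinates on $Y$ and $v$ linear coordinates on the fibres. Throughout,
\[
q,\quad y\in\R^k,\quad r\in\R^l
\qquad\text{denote the even variables among}\qquad dx,\quad v,\quad dv .
\]
For a form $\gamma$ which decreases rapidly in $(y,r)$, we let $\pi_*\gamma$ be
its Berezin integral in $(v,dv)$, divided by $(2\pi)^{(k+l)/2}$. We have
$\pi_*\dg=\dg\pi_*$, because the terms of $\dg$ which differentiate $v$ or $dv$
integrate to zero.

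A form $\theta$ with \emph{generalized coefficients} is a continuous linear map
$t\mapsto\br{\theta,t}$ from smooth compactly supported densities on $\g g(O)$ to
forms. It is \emph{integrable along the fibres} if, for each integer $p$ and each
derivative $\de^\nu$ in $(x,dx,v,dv)$,
\begin{equation}\label{eq:gen}
\sup_{y,r}\ \br y^p\br r^p\,|\de^\nu\br{\theta,t}|\le C\,\|t\|_{C^n}.
\end{equation}
Here $t$ is supported in any given compact set, and $C,n$ are locally uniform in
$(x,q)$. We call $\theta$ \emph{tempered} if $n$ can be taken independent of $q$
and $C$ polynomial in $q$. The case $N=Y$ defines tempered forms with generalized
coefficients on $Y$.

\begin{defi}
A \emph{Thom form} is an even closed equivariant form $\theta$ on $N$ with
generalized coefficients, integrable along the fibres, with $\pi_*\theta=1$.
The corresponding \emph{Euler form} is $\EC_{\g g}=j^*\theta$.
\end{defi}

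\subsection{Gaussian integrals}
For an even matrix $H$ with blocks $H_{00},H_{01},H_{10},H_{11}$ we put
\[
\Ber(H)=\frac{\det(H_{00}-H_{01}H_{11}^{-1}H_{10})}{\det H_{11}},\quad
\Ber^-(H)=\frac{\det(H_{11}-H_{10}H_{00}^{-1}H_{01})}{\det H_{00}}.
\]
These functions are multiplicative, and inverse to each other where both are
defined. Let $z=(z^a)$ be complex coordinates on $\R^{(2s,2s')}$, with
conjugation preserving the order of factors. If $(H_{00})_\R$ has positive
definite Hermitian part, then
\begin{equation}\label{eq:gauss}
\int\exp(-\bar zHz)=\pi^s(2\ii)^{s'}\Ber^-(H),
\end{equation}
the integral being over the pairs $(\operatorname{Re}z^a,\operatorname{Im}z^a)$.
Indeed, completing the square in the even variables gives the factor
$\pi^s/\det H_{00}$. It leaves an odd Gaussian with matrix
$H_{11}-H_{10}H_{00}^{-1}H_{01}$, whose integral is $(2\ii)^{s'}$ times the
determinant.

\section{Preliminaries to the localization formula}\label{sec:prelim}

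Let $G,M,Q,X,\alpha$ be as in the introduction, and assume $(H)$. We replace $G$
by the centralizer $G(X)$, so that $X$ is central. The support of $\alpha$ is
compact and invariant, and $G_\0$ acts on $M_\0$ by isometries. So we may also
replace $M$ by a relatively compact invariant neighborhood of this support.

\subsection{Supermanifold of zeroes}
Let $T$ be the torus $\overline{\exp(\R X)}$. At a fixed point of $T$, lift the
cotangent space linearly to functions vanishing at the point, and average the
lifting over $T$. This gives an \emph{adapted chart} $(x,v)$: the $x^i$ are
$T$-invariant, and $X$ acts linearly and invertibly on the $v^a$. In it $M(X)$ is
given by $v=0$. A $T$-invariant function has no term linear in $v$. Hence
\emph{a $T$-invariant function which vanishes on $M(X)$ vanishes there to second
order.}

We identify $N$ with the $T$-invariant complement of $TM(X)$ in $TM|_{M(X)}$, and
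use $(x,v)$ also as coordinates on $N$. The element $X$ acts on sections of $N$
by a bundle automorphism $\Lambda$, which is diagonalizable with imaginary
eigenvalues. Thus $N\otimes\mathbb C=N^+\oplus N^-$, where $\ii\Lambda$ has
positive eigenvalues on $N^+$ and $N^-=\overline{N^+}$. In particular $k$ and $l$
are even. We orient $N$ by the complex coordinates of $N^+$, and give $M(X)$ the
resulting global orientation. This choice does not affect (\ref{eq:main}), since
the opposite one changes the signs of both $\int_{M(X)}$ and $\theta$.

By $(H)$, the form $B(v,v')=Q(v,\Lambda v')$ on $N$ is nondegenerate. It is
invariant and antisymmetric in the graded sense, and $N^+$ and $N^-$ are
isotropic for it.

\subsection{An invariant one-form}
We put $\beta=\sum dx^i\,Q(\de/\de x^i,X_M)$, in any chart of $M$. This is a real
invariant one-form, independent of $Z$. So the equivariant form
\[
S=\dg\beta=d\beta-\ii\,Q(Z_M,X_M)
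\]
is closed. For $Z\in\g g_\0$, the function $Q(Z_M,X_M)_\R$ is $T$-invariant and
vanishes on $M(X)_\0$. In an adapted chart it is therefore $O(|y|^2)$, whereas
$Q(X_M,X_M)_\R$ is comparable to $|y|^2$. By relative compactness their ratio,
which is linear in $Z$, is bounded on $M_\0\setminus M(X)_\0$. Consequently
\[
O=\Big\{Z\in\g g_\0\ \Big/\ \inf_{M_\0\setminus M(X)_\0}
\frac{Q(Z_M,X_M)_\R}{Q(X_M,X_M)_\R}>\frac12\Big\}
\]
is an invariant open neighborhood of $X$. From now on $Z$ ranges over $\g g(O)$.

\subsection{Rescaling}
In an adapted chart let $\delta_\e(x,v)=(x,\e v)$, and put
\[
\beta_\e=\e^{-2}\delta_\e^*\beta,\qquad S_\e=\e^{-2}\delta_\e^*S
\qquad(0<\e\le1).
\]
All the coefficients of $\beta$ vanish at $v=0$. Those of the $dx^i$ are
$T$-invariant, so they vanish to second order, as does $Q(Z_M,X_M)$. By Taylor's
formula, \emph{$\beta_\e$ and $S_\e$ are polynomials in $\e,Z,v,dx,dv$ whose
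coefficients are smooth functions of $(x,\e v)$.}

In particular they extend to $\e=0$. Changes of chart and the action of $G$,
when conjugated by $\delta_\e$, tend to those of $N$. So $\beta_0$ is a globally
defined invariant one-form on $N$, and $S_0=\dg\beta_0$. For $0\le\e\le1$ the
definition of $O$ gives, with a locally uniform $c>0$,
\begin{equation}\label{eq:body}
(\ii S_\e)_\R=\ii\phi_\e+g_\e,\qquad g_\e\ge c|y|^2 .
\end{equation}
Here $\phi_\e=(d\beta_\e)_\R$ is a real quadratic form in $(q,r)$, independent of
$Z$, and $g_\e$ is independent of $(q,r)$.

\subsection{The form $\kappa$}
Denote also by $v$ the tautological section of $\pi^*N$. It is invariant, and
$X$ generates the vertical vector field $-\Lambda v$. So $\beta_0$ restricts to
$B(v,dv)$ on the fibres; its other terms are quadratic in $v$ and linear in $dx$.
Now $\omega\mapsto B(v,\omega v)$ is a bijection from $B$-antisymmetric
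endomorphisms to quadratic functions. Hence there is exactly one connection
$\nabla$ on $N$ which preserves $B$ and satisfies
\[
\beta_0=B(v,\nabla v).
\]
Being unique it is invariant, and so it preserves $N^\pm$. Let
$F_{\g g}=(\nabla-\ii\iota(Z))^2+\ii\LC(Z)$ be its equivariant curvature, and
$F^+_{\g g}$ the restriction to $N^+$. Since $\LC(Z)v=0$,
\[
S_0=B(\nabla v,\nabla v)+B(v,F_{\g g}v).
\]

Take a local basis $(e_a)$ of $N^+$, with parities $p_a$. Write $v=z+\bar z$,
$z=\sum e_az^a$ and $\nabla z=\sum(-1)^{p_a}e_aw^a$, so that $w^a-dz^a$ is linear
in $z$. Put $H_{ab}=2\ii(-1)^{p_a}B(\bar e_a,e_b)$ and
$\sigma=\operatorname{diag}((-1)^{p_a})$. The matrix $H$ is invertible, and the
last formula reads
\begin{equation}\label{eq:S0}
\ii S_0=\bar w\,H\sigma\,w+\bar z\,HF^+_{\g g}\,z .
\end{equation}

\begin{lemme}\label{lem:kappa}
The expression $\kappa=\Ber^-(-\ii F^+_{\g g})$ defines a tempered equivariant
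form on $M(X)$ over $O$.
\end{lemme}

\begin{proof}
Compare (\ref{eq:S0}) with (\ref{eq:body}) at $w=0$. The body of the block
$(HF^+_{\g g})_{00}$ has a Hermitian part bounded below by a positive constant
independent of $q$. The body of an even matrix is block diagonal, so the body of
$(F^+_{\g g})_{00}$ has an inverse bounded in $q$. Finally, $F^+_{\g g}$ is
equivariant and polynomial in $dx$.
\end{proof}

\subsection{A limit formula}
Let $A(x,y)$ be the Hessian of $(d\beta)_\R$ with respect to $r$. Up to a nonzero
factor, $A(x,0)$ is the matrix of $B$ on the odd part of the fibre of $N$, so it
is invertible. We take our adapted charts so small that $A^{-1}$, and the smooth
coefficients occurring in $S_\e$, are bounded on them.

The next lemma applies in two situations. In the first, $\gamma$ is a form on $M$
supported over a compact subset of such a chart. In the second, $\gamma$ is a form
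on $N$ over a chart of $M(X)$, and $S_\e$ means $S_0$ for all $\e$.

\begin{lemme}\label{lem:limit}
Let $\gamma$ be smooth in $Z$ and rapidly decreasing in $(y,r)$, and put
$\|\gamma\|_n=\max_{|\nu|\le n}\sup_{y,r}|\de_r^\nu\gamma|$. Let $P$ be a
polynomial in $Z,v,dx,dv$ with coefficients smooth in $x$. There are $C$ and $n$,
independent of $\gamma$, $q$ and $\e\in(0,1]$, and locally uniform in $(x,Z)$,
such that
\begin{equation}\label{eq:bound}
\big|\pi_*(e^{-\ii S_\e}P\,\delta_\e^*\gamma)\big|\le C\br q^n\|\gamma\|_n .
\end{equation}
Moreover, pointwise in $(x,q,Z)$,
\begin{equation}\label{eq:limit}
\lim_{\e\to0}\pi_*(e^{-\ii S_\e}\delta_\e^*\gamma)=\kappa\,j^*\gamma .
\end{equation}
On $N$, both statements also hold, after pairing with a density $t$, for a form
with generalized coefficients satisfying (\ref{eq:gen}). A bound as in
(\ref{eq:gen}) then replaces $\|\gamma\|_n$.
\end{lemme}

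\begin{proof}
\emph{The estimate.} Expanding the exponential of the nilpotent part of $S_\e$,
we write the integrand as
\[
e^{-\ii\phi_\e}b_\e,\qquad b_\e=e^{-g_\e}P_\e\,\delta_\e^*\gamma .
\]
Here $P_\e$ is a polynomial in $(q,y,r)$ of bounded degree, whose coefficients
are bounded, independent of $r$, and convergent as $\e\to0$. The gradient of
$\phi_\e$ in $r$ is $u=A(x,\e y)r+\ell_\e$, where $\ell_\e$ is independent of $r$
and polynomially bounded in $(q,y)$, uniformly in $\e$. (On $N$ the matrix is
$A(x,0)$.) Put $R=\br q\br y$. For some $m$ independent of $n$, and all
$|\nu|\le n$, we obtain
\[
|\de_r^\nu b_\e|\le CR^m\br r^me^{-c|y|^2}\|\gamma\|_n,\qquad
\br u^{-1}\le CR^m\br r^{-1}.
\]

Consider the operator
\[
L_\e b=\br u^{-2}b-\ii\operatorname{div}_r\big(\br u^{-2}b\,u\big).
\]
It satisfies
$e^{-\ii\phi_\e}(b-L_\e b)=\ii\operatorname{div}_r(e^{-\ii\phi_\e}\br u^{-2}b\,u)$.
For $\e>0$ the function $b_\e$ decreases rapidly in $r$, so we may replace it by
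$L_\e^nb_\e$ without changing the integral. The coefficients of $L_\e$, and all
their derivatives in $r$, are $O(\br u^{-1})$. With $n=m+l+1$ this gives
\begin{equation}\label{eq:dom}
|L_\e^nb_\e|\le CR^{m(n+1)}e^{-c|y|^2}\br r^{-l-1}\|\gamma\|_n .
\end{equation}
The right hand side is integrable in $(y,r)$. This proves (\ref{eq:bound}), with
a larger $n$.

\medskip
\emph{The limit.} Let $P=1$. As $\e\to0$, the form $\delta_\e^*\gamma$ tends
pointwise to $j^*\gamma$, and its derivatives in $r$ tend to zero. By
(\ref{eq:dom}) and dominated convergence, the limit in (\ref{eq:limit}) exists
and equals $\kappa'j^*\gamma$, where
\[
\kappa'=\pi_*\big(e^{-\ii\phi_0}L_0^n(e^{-g_0}P_0)\big).
\]
This form is independent of $\gamma$, and is the same in both situations. To
compute it we work on $N$ and choose
\[
\gamma=\exp\Big(-\sum_{p_a=0}\bar z^az^a-\sum_{p_a=1}\bar w^aw^a\Big),
\qquad j^*\gamma=1 .
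\]
After the translation $dz\mapsto w$, formula (\ref{eq:S0}) splits the integral
into a Gaussian in $w$ and a Gaussian in $z$. The factor $\delta_\e^*\gamma$ adds
$\e^2$ times the identity to the blocks of the even variables, whose Hermitian
parts were already nonnegative by (\ref{eq:body}). So (\ref{eq:gauss}) applies to
both integrals, with reversed parities for $w$. Letting $\e\to0$, we get
\[
(2\pi)^{\frac{k+l}2}\kappa'=
\pi^{\frac l2}(2\ii)^{\frac k2}\Ber(H\sigma)\cdot
\pi^{\frac k2}(2\ii)^{\frac l2}\Ber^-(HF^+_{\g g}).
\]
The matrix $H$ cancels, and $\Ber(\sigma)=(-1)^{l/2}$. Hence
$\kappa'=\ii^{k/2}(-\ii)^{l/2}\Ber^-(F^+_{\g g})=\kappa$.

\medskip
\emph{Generalized coefficients.} Since $\phi_0$ is independent of $Z$, we can
pair with $t$ first. This replaces $b_\e$, at each point, by
$\br{\delta_\e^*\gamma,\,t\,e^{-g_0}P_0}$, which we estimate by (\ref{eq:gen}).
Derivatives of $e^{-g_0}P_0$ in $Z$ create further powers of $y$, but not of $q$
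or $r$. These are absorbed by decreasing $c$, and the argument is otherwise
unchanged.
\end{proof}

\section{The inverse of the Euler class}

\begin{prop}\label{prop:euler}
The form $\kappa$ is closed. For every Thom form $\theta$ on $N$, there is an
equivariant form $\eta$ on $M(X)$, with generalized coefficients over $O$, such
that
\[
1-\kappa\,j^*\theta=\dg\eta .
\]
If $\theta$ is tempered, so is $\eta$.
\end{prop}

\begin{proof}
Put $\Psi=e^{-\ii S_0}$; this form is closed. The action on $N$ is linear, so
$\delta_\e^*$ commutes with $\dg$. Choose locally a rapidly decreasing $\gamma$
with $j^*\gamma=1$, and let $\e\to0$ in
$\dg\pi_*(\Psi\delta_\e^*\gamma)=\pi_*(\Psi\delta_\e^*\dg\gamma)$. By Lemma
\ref{lem:limit} both fibre integrals converge as distributions. Thus
$\dg\kappa=\kappa\,j^*\dg\gamma=0$.

Next put $\rho=\ii\beta_0\int_0^1e^{-\ii sS_0}ds$, so that $\dg\rho=1-\Psi$. Each
derivative of $\Psi$ or $\rho$ in $(x,dx,v,dv)$ has polynomial growth. Further
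derivatives in $Z$ do not raise its degree, because $(s|y|^2)^ne^{-cs|y|^2}$ is
bounded. So multiplication by $\Psi$ or $\rho$ preserves (\ref{eq:gen}) and
temperedness.

The Euler vector field $E=\sum v^a\de/\de v^a$ is invariant, and
$\LC(E)=[\dg,\iota(E)]$. Since $\theta$ is closed,
\[
\frac{d}{ds}\,\delta_s^*\theta=\dg\theta_s,\qquad\text{where}\quad
\theta_s=\frac1s\,\delta_s^*\iota(E)\theta
=\sum_av^a\,\delta_s^*\frac{\de\theta}{\de\,dv^a}.
\]
We apply $\pi_*$ to
$\theta-\Psi\delta_\e^*\theta=(1-\Psi)\theta+\Psi(\theta-\delta_\e^*\theta)$, and
obtain
\[
1-\pi_*(\Psi\delta_\e^*\theta)
=\dg\Big(\pi_*(\rho\theta)+\int_\e^1\pi_*(\Psi\theta_s)\,ds\Big).
\]
The form $\pi_*(\Psi\theta_s)$, and each of its derivatives in $(x,dx)$, is a
finite sum of terms bounded by (\ref{eq:bound}) uniformly in $s$. So, as
$\e\to0$, the expression in parentheses converges with all derivatives to an
equivariant form $\eta$ with generalized coefficients. The same bounds show that
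$\eta$ is tempered if $\theta$ is. By (\ref{eq:limit}), the left hand side tends
to $1-\kappa\,j^*\theta$.
\end{proof}

\section{Localization formula}

\subsection{The localization}

\begin{theo}\label{Formula}
Let a Lie supergroup $G=(G_\0,\g g)$ act on a globally oriented supermanifold
$M$, preserving a weak Euclidean structure $Q$. Let $\alpha$ be a closed
integrable equivariant form. Let $X\in\g g_\0$ be such that
$\overline{\exp(\R X)}$ is compact, and assume that $Q$ is nondegenerate on the
normal bundle $N$ of $M(X)$. Let $O$ be the neighborhood of $X$ in $\g g(X)_\0$,
and $\kappa$ the form near the support of $j^*\alpha$, defined in section
\ref{sec:prelim}.
\begin{enumerate}
\item[(a)] As functions on $\g g(X)(O)$,
\[
\int_M\alpha(Z)=(2\pi)^{\frac{k+l}2}\int_{M(X)}\kappa(Z)\,j^*\alpha(Z).
\]
\item[(b)] For every $G(X)$-equivariant Euler form $\EC_{\g g}=j^*\theta$ of $N$,
the form $\kappa$ represents the inverse of the class of $\EC_{\g g}$ over $O$.
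\item[(c)] If $\theta$ is tempered, then
\[
\int_M\alpha(Z)=(2\pi)^{\frac{k+l}2}\int_{M(X)}
\frac{j^*\alpha(Z)}{\EC_{\g g}(Z)}
\]
over every open subset of $O$ where the right hand side is defined, that is,
where $\EC_{\g g}$ is smooth and invertible and the quotient is integrable.
\end{enumerate}
\end{theo}

\begin{proof}
The form $e^{-\ii sS}$ is tempered for real $s$, because $d\beta$ is real. We have
\[
\frac d{ds}\big(e^{-\ii sS}\alpha\big)=-\ii\,\dg\big(\beta e^{-\ii sS}\alpha\big).
\]
So (\ref{eq:stokes}) gives $\int_M\alpha=\int_Me^{-\ii S/\e^2}\alpha$ for all
$\e>0$. We split this integral by a finite partition of unity on the support of
$\alpha$. We choose each of its functions $\chi$ compactly supported, either off
$M(X)_\0$ or in a small adapted chart.

In the first case the integrand is bounded by $e^{-c/\e^2}$, times a power of
$1/\e$, times a rapidly decreasing function. Its integral tends to $0$ with $\e$.
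In the second case the change of variables $\delta_\e$ gives
\[
\int_Me^{-\ii S/\e^2}\chi\alpha=(2\pi)^{\frac{k+l}2}
\int_{M(X)}\pi_*\big(e^{-\ii S_\e}\delta_\e^*(\chi\alpha)\big).
\]
Since $\|\chi\alpha\|_n$ decreases rapidly in $q$, (\ref{eq:bound}) allows us to
take the limit under $\int_{M(X)}$. By (\ref{eq:limit}) the integrand tends to
$\kappa\,j^*(\chi\alpha)$. Summing over $\chi$ proves (a).

Assertion (b) is Proposition \ref{prop:euler}. For (c), the form
$a=j^*\alpha/\EC_{\g g}$ is closed, so $a-\kappa\,j^*\alpha=\dg(\eta a)$. As
$\eta$ is tempered, the pairing of $\eta a$ with any density $t$ is integrable.
Now (c) follows from (a) and (\ref{eq:stokes}).
\end{proof}

{\bf Remark:} Some restriction on the representative in (c) is unavoidable. On
$\R^{(0,1)}$ with the trivial action, every $f(d\xi)$ is cohomologous to $f(0)$.
So a representative of an invertible class may vanish, or have an inverse of
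arbitrary growth. If $M(X)$ is an ordinary manifold there is no variable $q$,
and every Thom form is tempered.

\medskip

{\bf Remark:} For any $M(X)$, part (c) applies near $X$ to the Thom form built in
\cite[\S 5.2]{Lav04a} when $\mathbb A$ is a connection. In the notation of that
paper, $\br{\theta,t}$ is a Gaussian in $v$ times the value at $\mathbb Av$ of the
Fourier transform of $e^{\mu(\mathbb A^2)}\psi_t$, with $\psi_t$ rapidly
decreasing and independent of $q$. It is tempered, because $\mathbb Av$ and
$\mathbb A^2$ are polynomial in $q$ and $(*)$ says that
$\mu(\mathbb A^2)_\R\le0$. Its restriction $\EC_{\g g}$ is a Gaussian integral,
hence a multiple of the Berezinian of the equivariant curvature of $\mathbb A$ on
$N^+$. Near $X$, the odd block of this curvature is invertible by $(*)$, and
$1/\EC_{\g g}$ is tempered as in Lemma \ref{lem:kappa}.

\subsection{The condition $(H)$ cannot be dropped}\label{sec:counter}

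\begin{prop}
There are an action of $G=S^1\times\R$ on $M=\R^{(0,10)}$, an element $X$ and a
form $\alpha$ which satisfy all the printed hypotheses of
\cite[Theorem 9.2]{Lav04a}, such that $j^*\alpha=0$, while $\int_M\alpha(Z)$
vanishes identically on no neighborhood of $X$.
\end{prop}

\begin{proof}
\emph{The action.} We take complex odd coordinates $\xi_n$,
$n\in\mathbb Z/10\mathbb Z$, with $\bar\xi_n=\xi_{n+5}$. We put $r_n=d\xi_n$,
$\de_n=\de/\de\xi_n$ and
\[
X=\ii\sum_n(-1)^n\xi_n\de_n,\qquad W=\sum_nW_n\de_n,\quad
W_n=\xi_{n-2}\,\xi_{n+2}\,\xi_{n+5}.
\]
These even vector fields are real and commute, and $W$ is nilpotent. They
generate an action of $S^1\times\R$, for which $M(X)$ is the origin.

As $M$ has no even direction, $Q=0$ is an invariant weak Euclidean structure. On
$N=T_0M$ the element $W$ acts by zero, and $X$ by a complex structure $\Lambda$.
Let $Q'$ be a $\Lambda$-invariant symplectic form on the underlying vector space
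with $Q'(v,\Lambda v)>0$. It is an invariant Euclidean structure on $N$. The
superconnection $\mathbb A=0$ is flat, so it satisfies $(*)$. Its moment at
$Z=aX+bW$ is $a\Lambda$. Thus $Q'(v,a\Lambda v)$ is positive definite on the open
set $a>0$, which is $(**)$.

\medskip
\emph{The form.} Let $\tau=\xi_0\cdots\xi_9$. Let $m_n$ be the monomial of degree
$7$, with its sign, such that $\xi_{n-2}\xi_{n+2}m_n=\de_n\tau$. We have
\[
\LC(W)=\sum_s\Big(W_s\de_s+dW_s\frac{\de}{\de r_s}\Big).
\]
For $s\ne n$, the sets $\{s-2,s+2,s+5\}$ and $\{n-2,n,n+2\}$ have at most one
common element. So at least two factors of $W_s$ divide $m_n$, and
$W_s\de_sm_n=dW_s\,m_n=0$. For $s=n$ we have $\de_nm_n=0$ and
$dW_n\,m_n=\bar r_n\de_n\tau$. Hence, for any function $h(r)$,
\[
\LC(W)(h\,m_n)=\bar r_n\frac{\de h}{\de r_n}\,\de_n\tau .
\]

Let $f(s)=(3s-s^2)e^{-s}$, so that $\int_0^\infty f=1$. We put
\[
\chi=\prod_{n=0}^4f(|r_n|^2),\qquad
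h_n=r_n^3\,e^{-|r_n|^2}\prod_{s=1}^4f(|r_{n+s}|^2),\qquad
\psi=\sum_nh_nm_n .
\]
Then $\bar r_n\,\de h_n/\de r_n=r_n\chi$, and therefore $\LC(W)\psi=d(\chi\tau)$.
Both $\psi$ and $\chi\tau$ are integrable and $X$-invariant. Also
$\iota(Z)(\chi\tau)=0$, since $\tau$ has top degree in $\xi$. We define
\[
\alpha(aX+bW)=\ii b\,\chi\tau+\dg\psi .
\]
This form is integrable and $X$-invariant, and
$\dg\alpha=\ii b\,d(\chi\tau)-\ii b\,\LC(W)\psi=0$. It is $W$-invariant too,
because $0=\dg^2\alpha=-\ii b\,\LC(W)\alpha$ for all $b$. Each of its terms
contains some $\xi_n$, so $j^*\alpha=0$. Finally, by (\ref{eq:stokes}),
$\int_M\alpha=\ii b\int_M\chi\tau$. This is a nonzero multiple of $b$, since
$\int_{\mathbb C^5}\chi=\pi^5$.
\end{proof}

{\bf Remark:} The step of \cite{Lav04a} which fails here is the assertion, in its
section 9.2, that the limiting exponential on $T_pM$ is integrable. That form
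never decreases in the variables $r$. Under $(H)$ it oscillates in them, which is
what Lemma \ref{lem:limit} uses. In the example it is the constant $1$.

\end{document}
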